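\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\UG}{\mathfrak{U}\mathcal{G}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\St}{\mathbf{St}}
\newcommand{\LM}{\mathbf{LM}}
\newcommand{\Mod}{\textrm{-}\mathfrak{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\un}{\underline{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\boldsymbol{\gamma}}
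\newcommand{\bD}{\boldsymbol{\Delta}}

\begin{document}
\title{\textbf{\textsc{Polynomial functors on braid groups\\ and mapping class groups}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the weak polynomial functors of degree $d$ modulo those of lower degree for the braid groups and the mapping class groups of orientable surfaces. For every $d$ and over every commutative ring, they are the modules over an explicit algebra. We deduce that, when the number of punctures varies, all polynomial functors are built from iterated Long-Moody functors applied to permutation representations. We also deduce that the theorem of Bigelow and Krammer has no polynomial analogue in positive genus: there, a very strong polynomial functor with finite-dimensional values is unfaithful in all large ranks.
\end{abstract}

\section*{Introduction}

Polynomial functors go back to Eilenberg and Mac Lane \cite{EM}, and they have become the standard coefficients for homological stability \cite{RWW}. The basic structural problem about them is to describe the functors of degree $d$ modulo those of degree $d-1$. Djament and Vespa \cite{DV} introduce \emph{weak} polynomial functors, for which this quotient makes sense, and compute it for finite sets and for hermitian spaces. Souli\'e \cite{S2} extends their definition to braid groups and mapping class groups. He shows that the Long-Moody functors, which generalize the construction of \cite{Long}, produce examples in each degree, and he regards a general description of the quotients as out of reach in this setting \cite[Section 6.2]{S2}. The purpose of this paper is to give that description.

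We consider the following families of surfaces $\un$ and groups $G_n$.
\begin{itemize}
\item[(P)] We fix a compact connected oriented surface $S$ of genus $g\geq0$ with one boundary component, and $\un$ is $S$ with $n$ punctures. The groups $G_n$ are either the surface braid groups $\mathbf{B}_n(S)$ or the mapping class groups $\mathbf{\Gamma}^n_{g,1}$. For $g=0$, both are the classical braid groups $\mathbf{B}_n$.
\item[(G)] The surface $\un$ has genus $n$ and one boundary component, and $G_n$ is its mapping class group $\mathbf{\Gamma}_{n,1}$.
\end{itemize}
Let $R$ be a commutative ring. Compatible families of representations of the groups $G_n$ are encoded by functors $\UG\to R\Mod$, where $\UG$ is given by Quillen's bracket construction. The weak polynomial functors of degree at most $d$ form a subcategory $\Pol_d$ of the category $\St$ of functors modulo stably null functors; see Section \ref{sec:prelim}. We put no finiteness condition on their values.

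In case (P), let $S_d$ be the complement of $d$ disjoint discs in $S$. Let $\widetilde G_d$ be the framed version of $G_d$: its elements are mapping classes of $S_d$ which permute the $d$ parametrized holes. We set $Q_d=H_1(S_d;\mathbb Z)\rtimes\widetilde G_d$. The boundary of the $i$-th hole defines two elements of $Q_d$, namely its homology class $s_i$ and its Dehn twist $r_i$. We define
\[
\cR_d=R[Q_d]\big/\big((r_i-1)(r_i-s_i),\ 1\leq i\leq d\big).
\]
In case (G), we define $\cR_d$ to be the group algebra $R[\mathfrak S_d]$ of the symmetric group.

\begin{thmA}[Theorems \ref{thm:P} and \ref{thm:G}]
For each of the families \textup{(P)} and \textup{(G)}, each commutative ring $R$ and each $d\geq0$, there is an equivalence of categories
\[
\Pol_d/\Pol_{d-1}\simeq\cR_d\Mod.
\]
\end{thmA}

For instance, for the classical braid groups,
\[
\cR_d=\Lambda^{\otimes d}\rtimes\mathbf B_d,\qquad\text{where}\qquad
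\Lambda=R[s^{\pm1},t^{\pm1}]\big/\big((t-1)(t-s)\big).
\]
The two branches $t=s$ and $t=1$ correspond to the Burau and Tong-Yang-Ma representations.

Our second result shows that the Long-Moody functors account for \emph{all} polynomial functors. In case (P), let $\LM$ be the Long-Moody functor defined by point pushing in \cite[Section 3.3]{S2}. Let $PG_j$ be the pure subgroup of $G_j$. The subgroup of $G_n$ which fixes $j$ given punctures maps to $H_1(S_j;\mathbb Z)\rtimes PG_j$. Inducing the regular representation of this last group to $G_n$ gives a permutation representation $\mathbf I_j(\un)$, and these assemble to a functor $\mathbf I_j$. In case (G), let $H$ be the functor $\un\mapsto H_1(\un;R)$.

\begin{thmB}[Theorem \ref{thm:LM}]
A functor is weak polynomial if and only if it has a finite filtration in $\St$ whose successive quotients are subquotients of direct sums of functors from the following list, for some $d$:
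\begin{itemize}
\item the iterates $\LM^{\circ a}(\mathbf I_j)$ with $0\leq a\leq j\leq d$, in case \textup{(P)};
\item the tensor powers $H^{\otimes j}$ with $0\leq j\leq d$, in case \textup{(G)}.
\end{itemize}
\end{thmB}

The Lawrence-Krammer representations of the classical braid groups are faithful, by Bigelow \cite{Big} and Krammer \cite{Kra}, and they form a very strong polynomial functor of degree two \cite{S1}. It is natural to look for a similar functor in positive genus, for example among the iterates of $\LM$. We prove that there is none.

\begin{thmC}[Theorem \ref{thm:faithful}]
Assume that $R$ is a field, and consider the family \textup{(G)} or a family \textup{(P)} with $g\geq1$. Let $F$ be a very strong polynomial functor with finite-dimensional values. Then the action of $G_n$ on $F(\un)$ is unfaithful for all large $n$.
\end{thmC}

Theorem C does not decide whether these groups are linear, since the degree could be allowed to grow with $n$. Also, Theorem A does not describe the extensions between functors of different degrees.

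\paragraph{Connection with previous work.}
Palmer and Souli\'e \cite{PS} prove that many homological representations, such as those of Lawrence \cite{Law} and An and Ko \cite{AK}, define polynomial functors. Theorem B is a converse to results of this kind. For the classical braid groups, the case $d=1$ of Theorem A is said to be achievable in \cite[Section 6.2]{S2}. It parallels the classification of the irreducible representations of $\mathbf B_n$ of dimension at most $n$ by Formanek \cite{For} and Sysoeva \cite{Sys}. Up to a change of variables, $\Lambda$ is the ring which governs the $(t,s)$-racks of Fenn and Rourke \cite{FR}.

The closest work concerns the family (G). Brevidelli \cite{Bre} (for two curves) and Kim and Wan \cite{KW} (for any number) study the complex representations killed by products $\prod(T_c-1)$ over disjoint curves. Kim and Wan prove that, in large genus, an irreducible complex representation of polynomially bounded dimension factors through the symplectic group, and that no faithful representation has such a dimension. In particular, they obtain case (G) of Theorem C for $R=\mathbb C$. We use the same products, and the transvection formula \eqref{eq:transvection} appears in \cite[Lemma 2.6]{KW}. The computation of a quotient category by means of an idempotent is classical; see Kuhn \cite{Kuhn}. Our surgeries are in the spirit of Hatcher's \cite{Hat}.

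\paragraph{Outline.}
In Section \ref{sec:prelim}, we identify $\Pol_d$ with a category of modules over a quotient $\overline A$ of a group algebra, and we reduce Theorem A to the computation of $e\overline Ae$ for a suitable idempotent $e$. Sections \ref{sec:P} and \ref{sec:G} carry out this computation in cases (P) and (G). In both cases, a surgery which uses the infinite supply of punctures or handles shows that $\cR_d$ surjects onto $e\overline Ae$, and explicit functors show that this map is injective. Section \ref{sec:app} contains the proofs of Theorems B and C.

\paragraph{General notation.}
We write $I(\Gamma)$ for the augmentation ideal of $R[\Gamma]$. If $\Gamma$ is generated by a set $X$, then the elements $x-1$ with $x\in X$ generate $I(\Gamma)$ as a left ideal and as a right ideal. Punctures are regarded as marked points. We refer to \cite{FM} for the standard facts on mapping class groups, in particular for the change of coordinates principle.

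\section{Preliminaries on weak polynomial functors}\label{sec:prelim}

This section translates weak polynomiality into a condition on modules over a single group. \textbf{Throughout this section, we consider any of the families (P) and (G).}

\paragraph{The categorical framework.}
We follow \cite[Sections 1, 3 and 4]{S2}. Let $1$ denote the once-punctured disc in case (P) and the one-holed torus in case (G). Writing $\natural$ for the boundary connected sum, we set $m=1^{\natural m}$, so that $\un=n\natural\underline0$. The morphisms from $\underline m$ to $\un$ in $\UG$ are the cosets $G_n/\Aut(n-m)$. The operation $\natural$ is functorial in both variables, there is a unique morphism $\iota_m:0\to m$, and the braiding satisfies
\begin{equation}\label{eq:prebraid}
b_{m,m'}\circ(id_m\natural\iota_{m'})=\iota_{m'}\natural id_m .
\end{equation}

For a functor $F:\UG\to R\Mod$, we set $\tau_mF=F(m\natural-)$, and we let $\delta_mF$ be the cokernel of the map $F\to\tau_mF$ induced by $\iota_m$. Thus $\delta_{m_d}\cdots\delta_{m_0}F(\un)$ is the quotient of $F(m_0\natural\cdots\natural m_d\natural\un)$ by the images of the maps $F(id\natural\iota_{m_j}\natural id)$. We say that an element of such an image \emph{omits} the factor $m_j$. It is then fixed by $\Aut(m_j)$.

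A functor is \emph{stably null} if each of its elements is killed by some $\iota_m\natural id$, and $\St$ is the quotient of the functor category by the stably null functors. The functor $F$ is \emph{weak polynomial of degree at most $d$} if all the functors $\delta_{m_d}\cdots\delta_{m_0}F$ are stably null. These functors form the full subcategory $\Pol_d$ of $\St$, and $\Pol_{-1}=0$.

\paragraph{Smooth modules.}
Let $\Sigma$ be the union of the surfaces $\un$, let $G$ be the union of the groups $G_n$, and let $A=R[G]$. The subgroup $K_n=\bigcup_m\Aut(m)\natural id_{\un}$ of $G$ commutes with $G_n$. An $A$-module $M$ is \emph{smooth} if it is the union of the submodules of invariants $M^{K_n}$.

\begin{lem}\label{lem:smooth}
The functor $F\mapsto\operatorname{colim}_nF(\un)$ induces an equivalence between $\St$ and the category of smooth modules.
\end{lem}

\begin{proof}
The image of $F(\un)$ in the colimit is fixed by $K_n$, so the colimit is smooth. This functor is exact, and its kernel consists of the stably null functors. It has a right adjoint, which sends $M$ to $\un\mapsto M^{K_n}$, and the counit is an isomorphism. We conclude by \cite[Chapitre III, \S2, Proposition 5]{Gab}.
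\end{proof}

\paragraph{A criterion for polynomiality.}
In case (P), a \emph{$d$-system} is a tuple $\bc=(c_1,\dots,c_d)$ of embedded arcs, each joining two distinct punctures, which are pairwise disjoint (endpoints included). We write $T_c$ for the half twist about an arc $c$. In case (G), a \emph{$d$-system} is a tuple of disjoint oriented simple closed curves with connected complement, and $T_c$ is the Dehn twist about $c$. In both cases, $G_n$ acts transitively on the isotopy classes of $d$-systems of $\un$. We set
\[
u_c=T_c-1,\qquad U_{\bc}=u_{c_1}\cdots u_{c_d}.
\]
Let $\fa_d=\sum_{\bc}U_{\bc}A$, the sum being over all $d$-systems. This is a two-sided ideal, and $\fa_0=A$. We denote by $\cC_d$ the category of smooth modules killed by $\fa_{d+1}$.

\begin{prop}\label{prop:criterion}
The equivalence of Lemma \ref{lem:smooth} identifies $\Pol_d$ with $\cC_d$.
\end{prop}

\begin{proof}
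Let $M$ be smooth and let $F(\un)=M^{K_n}$. All the morphisms of $\UG$ act injectively on $F$.

Assume that $F$ lies in $\Pol_d$. Let $v\in M$ and let $(c_0,\dots,c_d)$ be a $(d+1)$-system. After a change of coordinates, $v$ lies in $F(2\natural\cdots\natural2\natural\un)$, with $d+1$ factors equal to $2$, and $c_j$ lies in the $j$-th factor. Since $\delta_2^{d+1}F$ is stably null, the image of $v$ in some $F(2\natural\cdots\natural2\natural k\natural\un)$ is a sum of elements, each of which omits one of these $d+1$ factors. Each summand is killed by $u_{c_0}\cdots u_{c_d}$, and hence so is $v$.

Conversely, assume that $\fa_{d+1}M=0$. Let $v\in F(m_0\natural\cdots\natural m_d\natural\un)$, and let $v'$ be its image in
\[
F(m_0\natural\cdots\natural m_d\natural m_d\natural\cdots\natural m_0\natural\un),
\]
which omits the second copy of each $m_j$. It suffices to write $v'$ as a sum of elements, each of which omits the first copy of some $m_j$. Let $X_j$ be the product of the factors lying between the two copies of $m_j$, and set
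\[
\beta_j=(id_{m_j}\natural b_{X_j,m_j})^{-1}\circ(b_{m_j,m_j}\natural id_{X_j})\circ(id_{m_j}\natural b_{X_j,m_j})\in\Aut(m_j\natural X_j\natural m_j).
\]
By \eqref{eq:prebraid}, $\beta_j$ sends an element which omits the second copy of $m_j$ to one which omits the first copy. By naturality of the braiding, the $\beta_j$ are simultaneously conjugate to automorphisms of the successive factors of $2m_0\natural\cdots\natural2m_d$. The groups $\Aut(2m_j)$ are generated by half twists in case (P), and by non-separating Dehn twists in case (G). Hence the $\beta_j$ commute and $\prod_j(\beta_j-1)\in\fa_{d+1}$. It follows that $v'$ is a signed sum of the elements $(\prod_{j\in J}\beta_j)v'$ with $J\neq\emptyset$. If $j=\min J$, the other $\beta_i$ with $i\in J$ are automorphisms of $X_j$, so this element omits the first copy of $m_j$.
\end{proof}

\paragraph{Detecting idempotents.}
We fix $d$, and we let $\overline A$ be the quotient of $A$ by the common annihilator of the objects of $\cC_d$. An element $e\in\fa_d$ is a \emph{detecting idempotent} if $e^2=e$ in $\overline A$ and if each $M\in\cC_d$ with $eM=0$ lies in $\cC_{d-1}$.

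\begin{lem}\label{lem:idem}
Let $e$ be a detecting idempotent.
\begin{enumerate}
\item The functor $M\mapsto eM$ induces an equivalence $\cC_d/\cC_{d-1}\simeq e\overline Ae\Mod$.
\item Let $L,M\in\cC_d$ be such that the $e\overline Ae$-module $eM$ is a subquotient of $eL$. There are submodules $M''\subset M'\subset M$ such that $M''$ and $M/M'$ lie in $\cC_{d-1}$ and $M'/M''$ is a subquotient of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $e\in\fa_d$, the group $K_n$ fixes $e\in\overline A$ for large $n$. Hence $\overline Ae$ lies in $\cC_d$. The functor $M\mapsto eM$ is exact with kernel $\cC_{d-1}$. It has the left adjoint $\overline Ae\otimes_{e\overline Ae}-$, and the unit is an isomorphism. The first statement follows from the dual of \cite[Chapitre III, \S2, Proposition 5]{Gab}.

Let $M'=AeM$ and $M''=\{v\in M'\mid eAv=0\}$. Then $e$ kills $M''$ and $M/M'$. The module $M'/M''$ is the quotient of $\overline Ae\otimes_{e\overline Ae}eM$ by its largest submodule killed by $e$, so it depends only on $eM$. If $eM\cong N_1/N_2$ with $N_2\subset N_1\subset eL$, then $eM\cong e(AN_1/AN_2)$. Therefore $M'/M''$ is a subquotient of $AN_1/AN_2$.
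\end{proof}

\section{Increasing the number of punctures}\label{sec:P}

In this section, we prove Theorem A for the families (P). We first construct an idempotent in degree one, and then place a copy of it in each of $d$ disjoint discs. \textbf{Throughout this section, we consider a family (P).}

\subsection{Degree one for the classical braid groups}

Fix $\ell\geq4$. Let $B$ be the braid group on infinitely many strands, indexed by the integers $j\leq\ell$; this is the group $G$ for the classical braid groups. Let $\sigma_j$ be the Artin generator which exchanges the strands $j$ and $j+1$, and let $u_j=\sigma_j-1$. For $k\leq\ell$, we regard $\mathbf B_k$ as the subgroup on the strands $1,\dots,k$.

The ring $\Lambda$ is free over $R[s^{\pm1}]$ with basis $\{1,t\}$. Since $s-1$ is not a zero divisor, the specializations $t=s$ and $t=1$ define an injection
\begin{equation}\label{eq:branches}
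\Lambda\hookrightarrow R[s^{\pm1}]\times R[s^{\pm1}].
\end{equation}
Let $\bV$ be the free $\Lambda$-module with basis $\{x_j\}_{j\leq\ell}$, on which $B$ acts by
\[
\sigma_jx_j=x_{j+1},\qquad\sigma_jx_{j+1}=sx_j+(1-t)x_{j+1},\qquad\sigma_jx_i=x_i\quad(i\neq j,j+1).
\]
Its two specializations are the unreduced Burau representation and the Tong-Yang-Ma representation \cite{TYM}.

\begin{lem}\label{lem:degone}
Let $W$ be a smooth $B$-module killed by $\fa_2$. There exist a $\Lambda$-module $N$ and an equivariant map $W\to\bV\otimes_\Lambda N$ whose kernel is fixed pointwise by $B$. In particular, if $x\in R[B]$ annihilates $\bV$, then $I(B)\,x\,W=0$.
\end{lem}

\begin{proof}
Let $F(n)=W^{K_n}$. By Proposition \ref{prop:criterion}, this functor has degree at most one. We define functors
\[
\widehat F(m)=\operatorname{colim}_nF(m\natural n),\qquad N(m)=\widehat F(m)/\widehat F(0)=\operatorname{colim}_n\delta_mF(n).
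\]
The natural map $F\to\widehat F$ is injective. Hence the kernel of $F(m)\to N(m)$ embeds in $\widehat F(0)$, on which $\mathbf B_m$ acts trivially.

The map $N(\iota_m\natural id_{m'}):N(m')\to N(m+m')$ is injective, with cokernel $\operatorname{colim}_n\delta_mF(m'\natural n)$. The map from $N(m)$ to this cokernel induced by $id_m\natural\iota_{m'}$ is the colimit of $\delta_mF\to\tau_{m'}\delta_mF$. It is bijective, because the kernel of $\delta_mF\to\tau_{m'}\delta_mF$ is stably null by definition, and its cokernel is stably null by assumption. Thus $N(m+m')=N(m)\oplus N(m')$.

Let $N=N(1)$. Then $N(m)$ is the direct sum of $m$ copies of $N$, with inclusions $x_j=N(\iota_{j-1}\natural id_1\natural\iota_{m-j})$. By functoriality, $\sigma_j$ fixes $x_i$ for $i\neq j,j+1$, and it acts on the two remaining summands by a matrix which does not depend on $j$. By \eqref{eq:prebraid}, $\sigma_jx_j=x_{j+1}$. We write $\sigma_jx_{j+1}=x_js+x_{j+1}q$, where $s$ and $q$ are endomorphisms of $N$ and $s$ is invertible. The braid relation, applied to $x_3$, reads
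\[
x_1s^2+x_2qs+x_3q=x_1s^2+x_2sq+x_3(qs+q^2).
\]
Hence $t=1-q$ commutes with $s$ and $(t-1)(t-s)=0$. Since $t(1+s-t)=s$, the endomorphism $t$ is invertible, and $N$ is a $\Lambda$-module. The required map is the colimit of the maps $F(m)\to N(m)$.
\end{proof}

Let $\theta_3$, $\theta_4$ and $\theta_5$ be the full twists on the strands $\{1,2,3\}$, $\{1,\dots,4\}$ and $\{0,\dots,4\}$. Let $v=x_3-x_2\in\bV$. The twist $\theta_k$ multiplies $v$ by $s^k$ in the Burau representation and by $s^{k-1}$ in the Tong-Yang-Ma representation. By \eqref{eq:branches}, we obtain $\theta_kv=s^{k-1}tv$. In particular, $\varsigma=\theta_5\theta_4^{-1}$ multiplies $v$ by $s$, and
\begin{equation}\label{eq:Lambda}
\Lambda v=R[\theta_4^{\pm1},\theta_5^{\pm1}]\,v .
\end{equation}
The element $u_2u_1$ sends $x_1$ to $v$, sends $x_2$ to $-tv$, and kills the other basis vectors. We set
\[
\varepsilon_0=\theta_3^{-3}\theta_4^2u_2u_1,\qquad\varepsilon=\varepsilon_0^2\in I(\mathbf B_4).
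\]
Both act on $\bV$ as the projection onto $\Lambda v$ given by $\sum\lambda_jx_j\mapsto(t^{-1}\lambda_1-\lambda_2)v$.

\begin{prop}\label{prop:local}
Let $W$ be a smooth $B$-module killed by $\fa_2$. The following statements hold for the operators induced on $W$.
\begin{enumerate}
\item We have $\varepsilon^2=\varepsilon$ and $(\theta_4-\varsigma^3)(\theta_4-\varsigma^4)\varepsilon=0$.
\item We have $\varepsilon R[B]\varepsilon=R[\theta_4^{\pm1},\theta_5^{\pm1}]\,\varepsilon$.
\item For $y\in\mathbf B_\ell$, the operator $y\varepsilon$ is a linear combination of operators $h\theta_5^i\varepsilon$, where $h\in\mathbf B_\ell$ sends the round disc about the strands $1,\dots,4$ into a round disc about at most five consecutive strands.
\item If $\varepsilon=0$, then $B$ acts trivially on $W$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:degone}, an identity which holds on $\bV$ also holds on $W$ after left multiplication by an element of $I(B)$. Thus $\varepsilon_0^3=\varepsilon_0^2$ on $W$, so that $\varepsilon^2=\varepsilon$. The other identities in (1) and (2) hold on $\bV$ by the formula for $\theta_kv$ and by \eqref{eq:Lambda}. We multiply them on the left by $\varepsilon$, which commutes with $\theta_4$ and $\theta_5$.

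For (3), let $\rho=\sigma_1\cdots\sigma_{\ell-1}$. It sends $x_j$ to $x_{j+1}$ for $1\leq j<\ell$. For $0\leq k\leq\ell-4$, the braid $\rho^k$ sends the round disc about $1,\dots,4$ to the round disc about $k+1,\dots,k+4$. The module $u_j\bV$ is spanned by $x_{j+1}-x_j$ and $\sigma_j(x_{j+1}-x_j)$, and the orbit $\mathbf B_4v$ contains $x_2-x_1$ and $x_4-x_3$. Hence $I(\mathbf B_\ell)\bV=\sum_k\rho^k\Lambda[\mathbf B_4]v$. Together with \eqref{eq:Lambda}, this shows that for each $y'\in R[\mathbf B_\ell]$ we have on $\bV$ an identity
\[
y'\varepsilon=\sum_{k=0}^{\ell-4}\rho^ky_k\varepsilon\qquad\text{with }y_k\in R[\mathbf B_4\times\langle\theta_5\rangle].
\]
Now $y\varepsilon=(y\varepsilon)\varepsilon$ is a sum of terms $u_jy'\varepsilon$ with $1\leq j<\ell$, and $u_jy'\varepsilon=\sum_ku_j\rho^ky_k\varepsilon$ on $W$. If $\{j,j+1\}$ is disjoint from $\{k+1,\dots,k+4\}$, then $u_j\rho^ky_k\varepsilon\in\fa_2$. Otherwise, the union of these two sets consists of at most five consecutive strands.

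For (4), let $\sum x_j\otimes n_j$ lie in the image of $W$ in $\bV\otimes_\Lambda N$. It is killed by the conjugates of $\varepsilon$ on the strands $j,\dots,j+3$, so $n_j=tn_{j+1}$ for all $j\leq1$. As the sum is finite, $n_j=0$ for all $j\leq2$. On the other hand, if $j$ is the least index such that $n_j\neq0$, then applying $\sigma_{j-1}$ lowers this index by one. Hence the image of $W$ is zero.
\end{proof}

\subsection{The idempotent and its symmetries}

\textbf{We fix $d\geq0$ for the remainder of Section \ref{sec:P}.} For a disc $\Delta\subset\Sigma$, we denote by $B(\Delta)\subset G$ its braid group and by $I(\Delta)$ the augmentation ideal of $B(\Delta)$. We choose disjoint discs $D_1,\dots,D_d$, called the \emph{blocks}, each identified with the standard disc with four punctures. Let $e_i\in I(D_i)$ be the copy of $\varepsilon$, and let
\[
e=e_1\cdots e_d\in\fa_d .
\]

We apply Proposition \ref{prop:local} to one disc at a time, as follows. Let $\Delta_1,\dots,\Delta_d$ be disjoint discs, let $y\in\prod_{j\neq i}I(\Delta_j)$ and let $M\in\cC_d$. After a change of coordinates, the discs $\Delta_j$ with $j\neq i$ lie in some $\un$, and $\Delta_i$ is the first factor of $\ell\natural\un$. Then $W=yM$ is a smooth module over $K_n=B$ which is killed by $\fa_2$, and $B(\Delta_i)=\mathbf B_\ell$.

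\begin{lem}\label{lem:detectP}
The element $e$ is a detecting idempotent.
\end{lem}

\begin{proof}
By Proposition \ref{prop:local}(1), $e_ie=e$ in $\overline A$ for each $i$. Assume that $eM=0$, and choose an arc $c_i$ in each block. By Proposition \ref{prop:local}(4), we may replace the factors $e_i$ by $u_{c_i}$, one after the other, in the equality $e_1\cdots e_dM=0$. Hence $\fa_dM=0$.
\end{proof}

Let $\Theta$ be the group of mapping classes of the complement of the blocks which permute the parametrized boundary circles of the blocks, and whose extension to $\Sigma$ lies in $G$. Forgetting the punctures gives a split Birman exact sequence
\[
1\to\mathbf B_\infty(S_d)\to\Theta\to\widetilde G_d\to1 .
\]
For $n\geq2$, the quotient of $\mathbf B_n(S_d)$ by the normal closure of the half twists is the fundamental group of the $n$-th symmetric product of $S_d$, that is $H_1(S_d;\mathbb Z)$. Hence the quotient of $\Theta$ by the half twists is $Q_d$. The elements $\theta_4$ and $\varsigma$ attached to the $i$-th block come from $\Theta$, and their classes are $r_i$ and $s_i$. This fixes the direction of the twist $r_i$ and the orientation of $s_i$.

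The elements of $\Theta$ permute the $e_i$, so they commute with $e$. A half twist about an arc which misses the blocks fixes $e\in\overline A$. We thus obtain an algebra morphism
\[
\phi:R[Q_d]\to e\overline Ae,\qquad q\mapsto qe .
\]
By Proposition \ref{prop:local}(1), it kills the elements $(r_i-s_i^3)(r_i-s_i^4)$.

\subsection{Surjectivity by surgery}

Let $\bD=(\Delta_1,\dots,\Delta_d)$ be disjoint discs, each containing at least four punctures. We define $V(\bD)\subset\overline Ae$ to be the span of the elements $ge$ such that $g$ sends the $d$ blocks into $d$ distinct discs of $\bD$. This span depends only on the isotopy class of $\bD$, and it increases when the discs are enlarged.

A \emph{chain} is an embedded path which begins and ends at punctures and contains at least four punctures. A \emph{window} of a chain is a subchain containing four or five punctures. For a tuple $\bg=(\gamma_1,\dots,\gamma_d)$ of disjoint chains, we define $V(\bg)$ by taking regular neighbourhoods.

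\begin{lem}\label{lem:V}
The spans $V(\bD)$ have the following properties.
\begin{enumerate}
\item Let $\bb$ be a $d$-system. If some $\Delta_i$ misses $\bb$, or if some $b_j$ misses $\bD$, then $U_{\bb}V(\bD)=0$.
\item If $D_i\subset\Delta_i$ for all $i$, then $eV(\bD)\subset\operatorname{Im}\phi$.
\item For each $i$, the span $V(\bg)$ is the sum of the spans obtained by replacing $\gamma_i$ by its windows.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) holds because $V(\bD)\subset I(\Delta_1)\cdots I(\Delta_d)\overline A$. If $D_i\subset\Delta_i$ for all $i$, then each $g$ as in the definition has the form $h_1\cdots h_dq$ with $h_i\in B(\Delta_i)$ and $q\in\Theta$. Thus $ge=(h_1e_1)\cdots(h_de_d)q$, and (2) follows by applying Proposition \ref{prop:local}(2) to each disc. For (3), we change coordinates so that each block surrounds the first four punctures of the corresponding chain. We then apply Proposition \ref{prop:local}(3) to the factor $h_ie_i$.
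\end{proof}

\begin{prop}\label{prop:surj}
The morphism $\phi$ is surjective.
\end{prop}

\begin{proof}
Let $g\in G$, and choose $n$ such that $\un$ contains the blocks and the support of $g$. Then $ge\in V(\bg)$ for some chains $\bg$ in $\un$. We prove that $eV(\bg)\subset\operatorname{Im}\phi$.

\emph{Step 1: reduction to a system of long arcs.} We join the blocks to the exterior of $\un$ by disjoint bands without punctures. From the four punctures of $D_j$, we draw four disjoint paths inside $D_j$ and its band, up to the end of the band. In general position, these $4d$ paths meet the chains in a finite number $\nu$ of points, punctures included. Outside $\un$, we attach to each band a new disc with $8\nu+1$ punctures, these discs being disjoint. Let $E_j$ be the union of $D_j$, its band and its new disc, and let $\mathbf E=(E_1,\dots,E_d)$. We extend the four paths in parallel, so that they pass between two rows of $4\nu$ punctures and end at the remaining puncture.

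The half twists about these four arcs generate a subgroup of $B(E_j)$ which contains $B(D_j)$. Hence $e$ is a sum of terms $yU_{\bb}$, where $y\in R[\prod_jB(E_j)]$ and $b_j$ is one of the four arcs in $E_j$. Since $e=e^2$, Lemma \ref{lem:V}(2) reduces us to proving that
\begin{equation}\label{eq:goal}
U_{\bb}V(\bg)\subset V(\mathbf E).
\end{equation}

\emph{Step 2: the inductive statement.} We orient each $b_j$ away from its block. We prove \eqref{eq:goal}, by induction on $\mu$, for every tuple of disjoint chains $\bg$ with the following properties.
\begin{itemize}
\item Some of the chains are declared to be \emph{parked}, and each of these lies in one of the discs $E_j$. The other chains meet $\bb$ in at most $\mu$ points, which we call \emph{active}.
\item Each $b_j$ which contains an active point has a \emph{corridor}. This is a disc in $E_j$, disjoint from all the chains, which $b_j$ crosses once, leaving a row of at least $4\mu$ punctures on each side. Along $b_j$, the corridor comes after all the active points and before all the points of parked chains.
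\end{itemize}
The original tuple has these properties, with $\mu=\nu$ and no parked chain.

Assume that there is no active point. If some chain is not parked, or if some $E_j$ contains no chain, then $U_{\bb}V(\bg)=0$ by Lemma \ref{lem:V}(1). Otherwise each $E_j$ contains exactly one chain, so $V(\bg)\subset V(\mathbf E)$, and \eqref{eq:goal} follows.

\emph{Step 3: removing an active point.} Let $P$ be the last active point on some $b_j$, and let $\gamma_i$ be the chain through $P$. The part of $b_j$ between $P$ and the corridor meets no chain. We modify $\gamma_i$ into a chain $\gamma'$, disjoint from the other chains, by pushing thin fingers along this part and threading punctures of the corridor onto them. Up to isotopy, a regular neighbourhood of $\gamma'$ then contains $\gamma_i$. By Lemma \ref{lem:V}(3), it suffices to prove \eqref{eq:goal} with $\gamma_i$ replaced by each window of $\gamma'$.

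Suppose first that $P$ is not a puncture. Then $\gamma'$ leaves $\gamma_i$ just before $P$, runs along one side of $b_j$, and passes through all the punctures of the corridor on that side. It crosses $b_j$ at the far end of the corridor, and it comes back through the other row to rejoin $\gamma_i$ just after $P$. There are three kinds of windows.
\begin{itemize}
\item A window which contains the new crossing lies at the far end of the corridor, and it uses at most four punctures of each row. We declare it parked.
\item Any other window contained in the corridor misses $\bb$, so it contributes zero by Lemma \ref{lem:V}(1).
\item A remaining window has fewer active points than $\gamma_i$, and it uses at most the first four punctures of one row.
\end{itemize}
In the first and third cases, we shorten the corridor by four punctures on each side, at the far end and at the near end respectively. The inductive hypothesis for $\mu-1$ then applies.

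Suppose now that $P$ is a puncture. It is then the initial point of $b_j$, and the only active point on $b_j$. One or two edges of $\gamma_i$ end at $P$. Going around $P$, they are adjacent to distinct sides of $b_j$. We divert each of them just before $P$: it runs along its side of $b_j$, passes through four punctures of the corridor, and returns to $P$ along the same side, closer to $b_j$. A window which contains $P$ lies in $E_j$, and we declare it parked. Any other window misses $b_j$ and has fewer active points than $\gamma_i$. In both cases no active point remains on $b_j$, and the inductive hypothesis applies.
\end{proof}

\subsection{Injectivity via homological functors}\label{subsec:homological}

We now construct enough polynomial functors to determine the kernel of $\phi$. They are universal versions of the homological representations of \cite{Law,AK,PS}, in which some of the points of the configuration are pinned to punctures.

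Let $J\subset\{1,\dots,d\}$. Let $X_J$ be the space of tuples $(y_1,\dots,y_d)$ of distinct interior points of $\Sigma$ such that $y_i$ is a puncture if and only if $i\notin J$. The group $\mathcal H$ of homeomorphisms representing elements of $G$ acts transitively on $X_J$. We choose a base configuration $y$ with $y_i\in D_i$, and we denote its stabilizer by $\mathcal H_y$. As for $\Theta$, the quotient of $\pi_0(\mathcal H_y)$ by the half twists about arcs which miss $y$ is
\[
\widehat Q_d=H_1(S_d;\mathbb Z)\rtimes PG_d .
\]
The classes $s_i$ are central in $\widehat Q_d$. For $p\geq0$, let $\widehat Q_{d,p}=\widehat Q_d/\langle s_1^p,\dots,s_d^p\rangle$, so that $\widehat Q_{d,0}=\widehat Q_d$. The values $p\geq1$ are only needed in Section \ref{subsec:faithful}. The space
\[
\widetilde X_{J,p}=\mathcal H/\ker(\mathcal H_y\to\widehat Q_{d,p})
\]
is a regular covering of $X_J$ with group $\widehat Q_{d,p}$, on which $\mathcal H$ acts. We define the $A$-module
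\[
L_{J,p}=H_{|J|}(\widetilde X_{J,p};R).
\]

\begin{lem}\label{lem:Lpoly}
The module $L_{J,p}$ lies in $\cC_d$.
\end{lem}

\begin{proof}
By construction, a half twist supported in a closed disc fixes each point of $\widetilde X_{J,p}$ lying over a configuration which avoids that disc. Since cycles have compact support, $L_{J,p}$ is smooth. Let $f_0,\dots,f_d$ be half twists supported in disjoint closed discs. Each configuration avoids one of these discs, so $\widetilde X_{J,p}$ is covered by open sets $O_0,\dots,O_d$ such that $f_j$ fixes $O_j$ pointwise. The product $\prod_j(f_j-1)$ kills each singular simplex contained in some $O_j$, and such simplices compute the homology.
\end{proof}

The elements $r_i$ and $s_i$ generate a normal subgroup $Z\cong\mathbb Z^{2d}$ of $Q_d$. Let $m_i=4$ for $i\in J$ and $m_i=3$ for $i\notin J$. We denote by $\fj_{J,p}$ the ideal of $R[Z]$ generated by the elements $r_i-s_i^{m_i}$ and $s_i^p-1$, and we set $\fj_p=\bigcap_J\fj_{J,p}$.

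\begin{prop}\label{prop:inj}
The $R[Q_d]$-module $R[Q_d]/R[Q_d]\fj_p$ embeds in $\bigoplus_JeL_{J,p}$.
\end{prop}

\begin{proof}
Since $R[Q_d]$ is free over $R[Z]$, it suffices to find, for each $J$, an element $z\in eL_{J,p}$ whose annihilator is $R[Q_d]\fj_{J,p}$.

Let $Y_i$ be the complement of the punctures in $D_i$ if $i\in J$, and the set of punctures of $D_i$ otherwise. The inclusion $\prod Y_i\subset X_J$ lifts to a map $\prod\widetilde Y_i\to\widetilde X_{J,p}$, where $\widetilde Y_i$ is the covering with group $\langle s_i\rangle\cong\mathbb Z$ given by the same construction for the disc $D_i$ and the single point $y_i$. This map is equivariant for the homeomorphisms supported in the blocks.

If $i\notin J$, then $H_0(\widetilde Y_i;R)$ is the Tong-Yang-Ma representation of $\mathbf B_4$, with $x_j$ lying over the $j$-th puncture. If $i\in J$, then $H_1(\widetilde Y_i;R)$ is the reduced Burau representation. It is spanned by the differences $x_j-x_k$, where $x_j$ lifts the standard loop around the $j$-th puncture. In both cases, the class $x_3-x_2$ is fixed by $\varepsilon$. Let $z\in L_{J,p}$ be the image of the cross product of these $d$ classes. Then $ez=z$.

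Let $\alpha_i\subset Y_i$ be the open segment between the third and fourth punctures if $i\in J$, and the third puncture otherwise. Then $\prod\alpha_i$ is a contractible, properly embedded submanifold of $X_J$ of codimension $|J|$. The cycle $z$ meets exactly one of its lifts, once and transversally. The intersection numbers with all the lifts therefore define a map $\lambda:L_{J,p}\to R[\widehat Q_{d,p}]$, equivariant for the deck transformations, such that $\lambda(z)$ is a unit.

An element of $\Theta$ which does not permute the blocks is the identity on them, so it lies in $\mathcal H_y$. It acts on $z$ as the deck transformation given by its image in $\widehat Q_{d,p}$. This defines a morphism $\psi$ from the pure subgroup of $Q_d$ to $\widehat Q_{d,p}$. On $H_1(S_d;\mathbb Z)$, it is the natural map. On the quotients, it induces the capping morphism to $PG_d$, whose kernel is generated by the $r_i$. Finally $\psi(r_i)=s_i^{m_i}$, because the boundary of $D_i$ surrounds $y_i$ and $m_i$ other punctures. Hence $\ker\psi$ is generated by the elements $r_is_i^{-m_i}$ and $s_i^p$, and $R[Q_d]\fj_{J,p}$ kills $z$.

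Conversely, assume that $x\in R[Q_d]$ kills $z$. We write $x=\sum_{\pi\in\mathfrak S_d}q_\pi x_\pi$, where $q_\pi\in Q_d$ induces the permutation $\pi$ and $x_\pi$ is a combination of pure elements. If $q\in Q_d$ is not pure, then $\lambda(qz)=0$, since on the support of $qz$ some point $y_i$ lies outside $D_i$. Applying $\lambda\circ q_\pi^{-1}$ to the equality $xz=0$ thus gives $\psi(x_\pi)=0$ for each $\pi$. Hence $x\in R[Q_d]\fj_{J,p}$.
\end{proof}

\begin{thm}\label{thm:P}
For a family \textup{(P)}, there is an isomorphism $e\overline Ae\cong\cR_d$. Hence $\Pol_d/\Pol_{d-1}\simeq\cR_d\Mod$.
\end{thm}

\begin{proof}
Both sides of \eqref{eq:branches} are free over $R$, so its $d$-th tensor power is injective. Setting $t_i=r_is_i^{-3}$, this says that $\fj_0$ is generated by the elements $(r_i-s_i^3)(r_i-s_i^4)$, which $\phi$ kills. By Propositions \ref{prop:surj} and \ref{prop:inj}, $\phi$ induces an isomorphism
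\[
R[Q_d]\big/\big((r_i-s_i^3)(r_i-s_i^4)\big)\cong e\overline Ae .
\]
It remains to normalize the relation. We let $\widetilde G_d$ act on the complement of $d$ larger discs, each containing one block and one further puncture. This is a second section of $Q_d\to\widetilde G_d$, and it sends $r_i$ to $s_ir_i$. As the kernel is abelian, there is an automorphism of $Q_d$ which fixes $H_1(S_d;\mathbb Z)$ and carries the first section to the second. Its cube sends $(r_i-s_i^3)(r_i-s_i^4)$ to $s_i^6(r_i-1)(r_i-s_i)$. Thus $e\overline Ae\cong\cR_d$. The equivalence follows from Proposition \ref{prop:criterion} and Lemmas \ref{lem:idem} and \ref{lem:detectP}.
\end{proof}

For $d=0$, we find $\cR_0=R[H_1(S;\mathbb Z)\rtimes G_0]$. Thus, when $g\geq1$, a functor of degree zero need not be constant. The identification of $\Pol_0$ with $R\Mod$ in \cite[Proposition 4.10]{S2} does not apply to these families, and we do not use it.

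\section{Increasing the genus}\label{sec:G}

In this section, we prove Theorem A for the remaining family, with curves in the place of chains. \textbf{Throughout this section, we consider the family (G), we fix $d\geq0$, and we compute in $A/\fa_{d+1}$.}

The mapping class group of a compact surface of genus at least two is generated by non-separating Dehn twists \cite[Corollary 4.16]{FM}. Applying this to the complement of a $d$-system $\ba$, we obtain
\begin{equation}\label{eq:stab}
gU_{\ba}=U_{\ba}g=U_{\ba}\quad\text{whenever $g\in G$ fixes each oriented curve $a_i$.}
\end{equation}
In particular, $u_cU_{\ba}=0$ for each curve $c$ disjoint from $\ba$, even if $c$ is parallel to some $a_i$.

We fix disjoint one-holed tori $D_1,\dots,D_d$, each identified with a standard one. They carry standard oriented curves $a_i^0$ and $b_i^0$ which meet once. We set
\[
e_i=-u_{a_i^0}u_{b_i^0},\qquad e=e_1\cdots e_d=(-1)^dU_{\ba^0}U_{\bb^0}.
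\]

\begin{lem}\label{lem:detectG}
We have $e_ie=e$ for each $i$, and $e$ is a detecting idempotent.
\end{lem}

\begin{proof}
Let $a=a_i^0$ and $b=b_i^0$. The braid relation reads
\[
u_a+u_a^2+u_au_bu_a=u_b+u_b^2+u_bu_au_b .
\]
Let $y=\prod_{j\neq i}e_j$. It commutes with $u_a$ and $u_b$, and $u_a^2y=u_b^2y=0$ by \eqref{eq:stab}. Multiplying the braid relation on the left by $yu_a$ gives $e_i^2y=e_iy$, that is $e_ie=e$.

Assume that $eM=0$. As in Lemma \ref{lem:detectP}, we replace the factors $e_i$ by $u_{a_i^0}$ one at a time. Let $y$ now denote the product of the current factors of index $j\neq i$. The module $W=yM$ is acted on by the mapping class group $\Gamma$ of a genus three subsurface with one boundary component, chosen to contain $D_i$ and to miss the other tori. If two non-separating curves $c,c'$ of this subsurface are disjoint or equal, then $u_cu_{c'}W=0$ by \eqref{eq:stab}. The same holds if they meet once, since $e_iW=0$. The Lickorish generators of $\Gamma$ are twists about curves which pairwise meet at most once, so $I(\Gamma)^2W=0$. As $\Gamma$ is perfect, $I(\Gamma)=I(\Gamma)^2$, and thus $u_{a_i^0}W=0$.
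\end{proof}

An element of $G$ which permutes the parametrized tori according to $\pi\in\mathfrak S_d$ commutes with $e$. By \eqref{eq:stab}, its product with $e$ depends only on $\pi$. This defines an algebra morphism $\phi:R[\mathfrak S_d]\to e(A/\fa_{d+1})e$. For two $d$-systems $\ba=g\ba^0$ and $\bb=h\bb^0$, we set
\[
[\ba]=ge,\qquad\{\bb,\ba\}=eh^{-1}ge .
\]
By \eqref{eq:stab}, these elements do not depend on the choices of $g$ and $h$.

\begin{lem}\label{lem:pairing}
The pairing $\{\bb,\ba\}$ has the following properties.
\begin{enumerate}
\item It vanishes if a curve of one system is disjoint from the other system.
\item It changes sign when the orientation of one curve is reversed.
\item Let $c,c',c''$ be the oriented boundary curves of a pair of pants disjoint from the $a_j$ with $j\neq i$. Assume that $c$, $c'$ and these $a_j$ form a system. Then the three values obtained by substituting $c$, $c'$ and $c''$ for $a_i$ sum to zero. The same holds for $\bb$.
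\item If each $a_i$ meets $\bb$ at most once, then $\{\bb,\ba\}\in\operatorname{Im}\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ be an orientation-reversing homeomorphism of $\Sigma$ which exchanges $a_i^0$ and $b_i^0$ for all $i$. The anti-automorphism $g\mapsto\omega g^{-1}\omega^{-1}$ sends $u_c$ to $u_{\omega c}$. It thus preserves $\fa_{d+1}$ and $e$, and it exchanges the two sides of the pairing. So it suffices to prove (2) and (3) for $\ba$, and we take $i=1$. Statement (1) follows from \eqref{eq:stab}.

We write $[c]$ for $[c,a_2,\dots,a_d]$, and we normalize the intersection form so that $T_c$ acts on homology by $x\mapsto x+\langle c,x\rangle c$. For $a=a_1^0$ and $b=b_1^0$, we have $u_ae=0$ and $u_au_be=-e$, so that $T_aT_be=u_be$. The curve $T_aT_b(a)$ is $b$, oriented so that $\langle b,a\rangle=1$. By change of coordinates, $u_x[c]=[x]$ whenever $x$ misses $a_2,\dots,a_d$, meets $c$ once, and satisfies $\langle x,c\rangle=1$. Applying this twice, we find $[\overline c]=u_cu_x[c]=-[c]$, where $\overline c$ is $c$ with the opposite orientation. This proves (2). It also gives
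\begin{equation}\label{eq:transvection}
u_x[c]=\langle x,c\rangle[x]
\end{equation}
whenever $[x]$ and $[c]$ are defined and $x$ meets $c$ at most once.

For (3), the pair of pants lies in a genus two subsurface with one boundary component which misses $a_2,\dots,a_d$. We join this subsurface by a band to a distant one of genus two. We obtain a subsurface $\Delta$ with one boundary component, disjoint from $a_2,\dots,a_d$, which contains a second pair of pants disjoint from $\bb$. Both pairs of pants have connected complement in $\Delta$. By change of coordinates, $c$, $c'$ and $c''$ belong to a set of Lickorish curves for $\Delta$. By \eqref{eq:transvection}, all the corresponding twists fix $[c]+[c']+[c'']$, and hence so does the mapping class group of $\Delta$. This sum is therefore equal to the analogous sum for the second pair of pants, which pairs to zero with $\bb$ by (1).

For (4), either (1) applies, or the curves of $\ba$ and $\bb$ meet in $d$ disjoint pairs. In the second case, change of coordinates and (2) show that $\{\bb,\ba\}=\pm\phi(\pi)$ for a permutation $\pi$.
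\end{proof}

\begin{thm}\label{thm:G}
For the family \textup{(G)}, the morphism $\phi$ induces an isomorphism $R[\mathfrak S_d]\cong e\overline Ae$. The functor $N\mapsto H^{\otimes d}\otimes_{R[\mathfrak S_d]}N$ induces an equivalence $R[\mathfrak S_d]\Mod\simeq\Pol_d/\Pol_{d-1}$.
\end{thm}

\begin{proof}
For surjectivity, we prove that $\{\bb,\ba\}\in\operatorname{Im}\phi$ for all $d$-systems $\ba$ and $\bb$, which we take in general position in some $\un$. We join the curves $b_j$ to the exterior of $\un$ by disjoint paths which otherwise miss $\bb$. Let $\mu$ be the number of points of $\ba\cap\bb$ plus twice the number of points where $\ba$ meets these paths. Outside $\un$, we choose for each $j$ a subsurface of positive genus containing a $\mu$-system of \emph{spare} curves and a non-separating curve which crosses each of them once. We replace $b_j$ by its band sum with this last curve, along an extension of the $j$-th path which avoids the spare curves. By Lemma \ref{lem:pairing}, this changes $\{\bb,\ba\}$ at most by a sign.

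We are thus in the following situation, with no parked curve, and we argue by induction on $\mu$.
\begin{itemize}
\item Some curves of $\ba$ are declared to be \emph{parked}, and the others meet $\bb$ in at most $\mu$ \emph{active} points.
\item Going once around $b_j$ from a suitable point, we meet first its active points, then at least $\mu$ spare curves, and then parked curves.
\item Each spare or parked curve meets $\bb$ exactly once. The spare curves together with $\ba$ form a system.
\end{itemize}
If there is no active point, Lemma \ref{lem:pairing}(4) applies. Otherwise, let $a_i$ contain the last active point on some $b_j$, and let $c$ be the first spare curve on $b_j$. Let $a'$ be the band sum of $a_i$ and $c$ along the segment of $b_j$ between them. By Lemma \ref{lem:pairing}(3), it suffices to treat the systems obtained by substituting $a'$ or $c$ for $a_i$. The curve $a'$ has one active point fewer than $a_i$, so the inductive hypothesis applies to the first system once we discard the spare curve $c$. For the second system, the band sum along $b_j$ of two consecutive spare curves misses $\bb$. By Lemma \ref{lem:pairing}, we may therefore replace $c$ by the last spare curve on $b_j$, at the cost of a sign. We declare this curve parked, and the inductive hypothesis applies again.

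For injectivity, we write $H$ also for the smooth module $H_1(\Sigma;R)$. It decomposes as $H'\oplus\bigoplus_iH_1(D_i;R)$, where $H'$ is the orthogonal complement of the homology of the tori. An element of the augmentation ideal of the mapping class group of $D_i$ kills each tensor whose factors all lie in the other summands. Applying this remark to $d+1$ tori shows that $H^{\otimes d}\in\cC_d$. Applying it to $d$ tori, and using that $e_i$ projects $H_1(D_i;R)$ onto $Ra_i^0$, we see that $eH^{\otimes d}$ has the basis
\[
\{a^0_{\pi(1)}\otimes\cdots\otimes a^0_{\pi(d)}\}_{\pi\in\mathfrak S_d}.
\]
With its actions by $\phi$ and by permutation of the factors, it is the regular bimodule. Hence $R[\mathfrak S_d]\to e\overline Ae$ is injective, and $e(H^{\otimes d}\otimes_{R[\mathfrak S_d]}N)\cong N$. We conclude by Proposition \ref{prop:criterion} and Lemmas \ref{lem:idem} and \ref{lem:detectG}.
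\end{proof}

\section{Applications}\label{sec:app}

We now deduce Theorems B and C. When the degree varies, we write $L^d_{J,p}$ for the modules of Section \ref{subsec:homological}.

\subsection{Generation by the Long-Moody functors}

In case (P), let $\pi_n$ be the fundamental group of the punctured surface $\un$. The Long-Moody functor is given by
\[
\LM(F)(\un)=I(\pi_n)\otimes_{R[\pi_n]}F(1\natural\un),
\]
where $\pi_n$ acts by pushing the additional puncture. We recall from \cite[Section 2.2.2 and Theorem B]{S2} that $\LM$ is exact, that $H_1(\pi_n;F(1\natural\un))$ is naturally a submodule of $\LM(F)(\un)$, and that $\LM$ preserves weak and very strong polynomiality.

Let $\mathbf L_J(\un)$ be the homology in degree $|J|$ of the part of $\widetilde X_{J,0}$ which lies over the configurations in $\un$. This defines a functor $\mathbf L_J$ on $\UG$ with colimit $L^d_{J,0}$. The functor $\mathbf L_\emptyset$ is the permutation functor $\mathbf I_d$ of the introduction.

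\begin{lem}\label{lem:LinLM}
The functor $\mathbf L_J$ embeds in $\LM^{\circ|J|}(\mathbf I_d)$.
\end{lem}

\begin{proof}
Since $\LM$ is exact, it suffices to embed $\mathbf L_{J\cup\{i\}}$ in $\LM(\mathbf L_J)$ for $i\notin J$. The coordinate $y_i$ fibres the space defining $\mathbf L_{J\cup\{i\}}(\un)$ over the punctured surface $\un$. Regarding $y_i$ as an additional puncture, the fibre is the union of those components of the space defining $\mathbf L_J(1\natural\un)$ on which the $i$-th point is that puncture. The monodromy is given by point pushing. The fibre has no homology above degree $|J|$, and the base has the homotopy type of a graph. Hence
\[
\mathbf L_{J\cup\{i\}}(\un)\cong H_1(\pi_n;W_n),
\]
where $W_n$ is a direct summand of the $(\pi_n\rtimes G_n)$-module $\mathbf L_J(1\natural\un)$. This identification is natural for the inclusions of surfaces, and its right-hand side is a submodule of $\LM(\mathbf L_J)(\un)$.
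\end{proof}

\begin{thm}\label{thm:LM}
Each object of $\Pol_d$ has a filtration of length at most $2^{d+1}-1$ whose successive quotients are subquotients of direct sums of the functors $\LM^{\circ a}(\mathbf I_j)$ with $a\leq j\leq d$ in case \textup{(P)}, and of the functors $H^{\otimes j}$ with $j\leq d$ in case \textup{(G)}. Conversely, an object of $\St$ with a finite filtration of this kind is weak polynomial.
\end{thm}

\begin{proof}
Let $L=\bigoplus_JL^d_{J,0}$ in case (P), and $L=H^{\otimes d}$ in case (G). By Proposition \ref{prop:inj} and Theorems \ref{thm:P} and \ref{thm:G}, the module $eL$ contains a free $e\overline Ae$-module of rank one. For $M\in\cC_d$, the module $eM$ is thus a subquotient of a direct sum of copies of $eL$. The filtration is given by Lemma \ref{lem:idem}(2), Lemma \ref{lem:LinLM} and induction on $d$. Conversely, the listed functors are weak polynomial, and each $\Pol_k$ is closed under direct sums, subquotients and extensions, since the functors $\delta_m$ are exact on $\St$ and commute with colimits \cite[Proposition 4.8]{S2}.
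\end{proof}

\begin{cor}\label{cor:Torelli}
In case \textup{(G)}, let $\mathcal T\subset G$ be the Torelli group. Over any commutative ring, $I(\mathcal T)^{2^{d+1}-1}$ annihilates every object of $\cC_d$.
\end{cor}

\subsection{Faithfulness in positive genus}\label{subsec:faithful}

We say that a group $\Pi$ acts \emph{nilpotently} on a module if a power of $I(\Pi)$ kills that module. This property passes to subquotients, to extensions, and to direct sums of copies of a module.

Consider a family (P), and fix $k\geq3$ and $p\geq1$. We choose a disc $\mathbb D\subset\Sigma$ with $kp$ punctures, grouped into $k$ small closed discs with $p$ punctures each, which we call the \emph{cables}. Moving the cables by translations defines an embedding of the pure braid group on $k$ strands in $G$. Let $\Pi$ be the image of the group of Brunnian braids, those which become trivial when any one strand is forgotten. It is a non-abelian free group.

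\begin{lem}\label{lem:Brunnian}
If $d<k$, then $\Pi$ acts nilpotently on $L^d_{J,p}$.
\end{lem}

\begin{proof}
We begin with a general observation. Let $Y$ be an oriented open surface containing a disc $\mathbb D$. Let $\mathcal L$ be a local system on the space of tuples of distinct points $(z_1,\dots,z_k,y_1,\dots,y_a)$ with $z_j\in\mathbb D$ and $y_i\in Y$. We call $z_j$ \emph{transparent} if $\mathcal L$ has trivial monodromy around each of the divisors $z_j=z_{j'}$ and $z_j=y_i$. The pure braid group of the points $z_j$ acts on the compactly supported cohomology $H_c^*(C_z;\mathcal L)$, where $C_z$ is the fibre over $z=(z_1,\dots,z_k)$. We claim that $I(\Pi)^{a+1}$ kills this cohomology if at least $a+1$ points are transparent.

Indeed, let $z_j$ be transparent. Then $\mathcal L$ extends to the space in which $z_j$ ranges freely over $\mathbb D$, so it is pulled back along the map which forgets $z_j$. The fibre $C_z$ is open in the space $C'$ of configurations which are only required to avoid the other points $z_{j'}$. Its complement is the disjoint union of the subspaces $C_i=\{y_i=z_j\}$. We obtain an equivariant exact sequence
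\[
\bigoplus_{i=1}^aH_c^{*-1}(C_i;\mathcal L)\to H_c^*(C_z;\mathcal L)\to H_c^*(C';\mathcal L).
\]
Brunnian braids act trivially on the right-hand term. Each $C_i$ is a fibre of the same kind with $a-1$ moving points, and the other transparent points remain transparent for it. The claim follows by induction on $a$.

Now let $X$ be the part of $X_J$ in a surface $\un$ which contains $\mathbb D$, and let $\mathcal L$ be the local system with fibre $R[\widehat Q_{d,p}]$ defined by the covering $\widetilde X_{J,p}$. By Poincar\'e duality, $L^d_{J,p}$ is the colimit over $n$ of the modules $H_c^{|J|}(X;\mathcal L)$. We filter $X$ by the number of points lying in the cables. Each stratum is a disjoint union of products. One factor is the configuration space of the $a$ points $y_i$, $i\in J$, which lie outside the cables, for some $a$. The other factor records the positions of the remaining $d-a$ points. The Leray spectral sequence of the projection to the first factor starts from groups of the form $H_c^*(C_z;\mathcal L')$, where the points $z_j$ stand for the cables.

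At least $k-(d-a)\geq a+1$ cables contain no point $y_i$. Such a cable is transparent: moving it around a point $y_i$ or around another cable acts by a product of elements $s_i^{\pm p}$, and these are trivial in $\widehat Q_{d,p}$. The claim thus applies to all these groups. The lengths of the filtrations are bounded in terms of $d$, so a power of $I(\Pi)$ which does not depend on $n$ kills $H_c^{|J|}(X;\mathcal L)$.
\end{proof}

We use the following properties of a very strong polynomial functor $F$ of degree at most $d$; see \cite[Definition 4.3 and Proposition 4.4]{S2}. All the morphisms of $\UG$ act injectively on $F$, the functors $\delta_{m_d}\cdots\delta_{m_0}F$ vanish, and the translates $\tau_mF$ are again very strong polynomial of degree at most $d$. In particular, $F$ is generated by its values on $\underline0,\dots,\underline d$.

\begin{thm}\label{thm:faithful}
Let $R$ be a field. Consider the family \textup{(G)}, or a family \textup{(P)} with $g\geq1$. Let $F$ be a very strong polynomial functor with finite-dimensional values. Then some non-trivial element of $G$ acts trivially on $F(\un)$ for all large $n$.
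\end{thm}

\begin{proof}
Let $d$ be the degree of $F$, and let $M\in\cC_d$ be the union of the $F(\un)$. It suffices to find a non-abelian free subgroup of $G$ which acts nilpotently on $M$, since its image in $GL(M)$ is then nilpotent. In case (G), the Torelli group contains such a subgroup, by Corollary \ref{cor:Torelli}. We now consider case (P).

The element $\varsigma$ of the braid group on five strands defines an endomorphism of $\tau_5F$. This functor is generated by finitely many finite-dimensional values, so a non-zero polynomial $\chi$ annihilates the endomorphism. By conjugation, $\chi$ annihilates the action on $M$ of each mapping class which pushes a puncture around a block. Choose $p\geq1$ such that $\zeta^p=1$ for each root $\zeta$ of $\chi$ which is a root of unity. Let $\Pi$ be the group defined above, for this $p$ and for $k=d+3$.

We prove by induction on $j\leq d$ that $\Pi$ acts nilpotently on each subquotient $M_1$ of $M$ which lies in $\cC_j$. For $j=0$, the half twists act trivially, and hence so does $\Pi$. Let $j\geq1$. We use the notation of Section \ref{sec:P} in degree $j$, and we set $N=eM_1$. The group $\Theta\cap G_n$ surjects onto $Q_j$ for large $n$, so $N$ is a union of finite-dimensional $Q_j$-modules.

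Since $g\geq1$, there is a non-separating curve in $S$ which misses the holes. Let $h\in H_1(S_j;\mathbb Z)$ be its class, and let $q\in\widetilde G_j$ push the $i$-th hole along a loop which crosses it once. In $Q_j$, we have the Heisenberg relation $qhq^{-1}h^{-1}=s_i^{\pm1}$, and $s_i$ commutes with $q$ and $h$; compare \cite{BGG}. In a finite-dimensional module, $s_i$ therefore has determinant one on each of its generalized eigenspaces, over an algebraic closure of $R$. Its eigenvalues on $N$ are thus roots of unity. They are also roots of $\chi$, so $(s_i^p-1)^{\deg\chi}$ kills $N$.

The product of the $2^j$ ideals $\fj_{J,p}$ is contained in $\fj_0+(s_1^p-1,\dots,s_j^p-1)$, and $\fj_0N=0$. Hence a power of $\fj_p$ kills $N$. The ideal $\fj_p$ is stable under conjugation by $Q_j$, so the $\fj_p^iN$ are submodules of $N$, and $e(A\fj_p^iN)=\fj_p^iN$ by Proposition \ref{prop:surj}. After filtering $M_1$ by the submodules $A\fj_p^iN$, we may therefore assume that $\fj_pN=0$. By Proposition \ref{prop:inj}, $N$ is then a subquotient of $eL$, where $L$ is a direct sum of copies of $\bigoplus_JL^j_{J,p}$. By Lemma \ref{lem:idem}(2), $M_1$ is an iterated extension of a subquotient of $L$ and of two subquotients of $M$ which lie in $\cC_{j-1}$. The group $\Pi$ acts nilpotently on the first by Lemma \ref{lem:Brunnian}, and on the other two by induction. Taking $j=d$ and $M_1=M$ ends the proof.
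\end{proof}

The functor $\LM$ preserves very strong polynomiality and finite-dimensionality of the values. Theorem \ref{thm:faithful} thus applies to all the iterates $\LM^{\circ a}(F)$ in positive genus.

\end{document}
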